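\documentclass[a4paper,oneside,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm, amsmath, amssymb, mathtools}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tuple}[1]{\mathbf{#1}}
\newcommand{\sew}{\widetilde{\varphi}}
\newcommand{\cut}{\widetilde{\psi}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\dep}{depth}

\title[A short proof of the slit-slide-sew bijection]{A short proof of the slit-slide-sew bijection for planar bipartite maps with prescribed degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

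\begin{document}

\begin{abstract}
Schabanel explained the planar case of Louf's recurrence for bipartite maps with prescribed face degrees by a bijection that slits two maps along their breadth first search trees and sews them together. We give a short, self-contained proof of this result. Among the spanning trees containing the root edge, the search tree is the only one for which every face of degree $2i$ has $i-1$ sides running along the tree away from the root, and sewing does not change these numbers. Schaeffer's bijection for Eulerian maps, on which the original proof is built, comes out as a consequence, together with its compatibility with sewing.
\end{abstract}

\maketitle

\section*{Introduction}

\textbf{Context.} Many of the counting formulas for planar maps found by Tutte \cite{Tut63} are now understood through bijections with decorated trees. A basic example is Schaeffer's encoding of Eulerian maps \cite{Sch97}. Integrable hierarchies supply formulas of another kind, namely quadratic recurrences valid in every genus. The KP hierarchy gives those of Goulden and Jackson \cite{GJ08} and of Carrell and Chapuy \cite{CC15}, whose planar cases were explained bijectively in \cite{Lou19}. From the Toda hierarchy, Louf \cite{Lou21} obtained a recurrence for bipartite maps that controls all face degrees.

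Schabanel \cite{Scha25} split the planar case of this last recurrence into two identities and proved both bijectively. The main result, \cite[Theorem~12]{Scha25}, says that a certain way of slitting two maps and sewing them together is a bijection, and that in Schaeffer's encoding it joins two trees at a leaf. The operation extends a construction of Bouttier, Guitter and Miermont for maps with two faces \cite{BGM22}, and belongs to the family of slit-slide-sew bijections \cite{Bet20,BK26}. To our knowledge, the only proof is the one in \cite{Scha25}. It takes Schaeffer's theorem as given and compares the opening algorithm with a breadth first search step by step. It then determines, once for sewing and once for cutting, how the matching of the leaves is rearranged.

\textbf{Contribution.} We prove the theorem directly on maps, by means of an invariant. Slitting and sewing is invertible for \emph{arbitrary} spanning trees, and it preserves in each face the number of sides that run along the tree away from the root (Proposition~\ref{prop:any}). These numbers characterize the breadth first search tree (Lemma~\ref{lem:key}). Bijectivity follows, and so does the description on trees. The proof needs neither the opening algorithm nor the cycle lemma, and no rearranged matching has to be computed. Schaeffer's theorem is deduced instead of being assumed. We also settle a mismatch between two sign conventions of \cite{Scha25} (Remark~\ref{rem:sign}).

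The two identities, the constructions, and the idea of obtaining the second bijection from three uses of the first are Schabanel's. The ingredients of Lemma~\ref{lem:key} have precedents too. Its condition on faces is the dual form of Schaeffer's definition of Eulerian trees, so the characterization is implicit in \cite{Sch97} combined with \cite[Proposition~13]{Scha25}. The description of a search tree by the depths at the ends of the other edges is known \cite{BC11,BF12}, and Schaeffer's bijection is related to geodesics in \cite{Lep19,DL20}. Our excess is a version of the charge of blossoming trees \cite{BDG02}. What we add is the short direct proof of the lemma and its use as an invariant of sewing.

\textbf{Structure of the paper.} Section~\ref{sec:setting} fixes the notation and states the formulas. Section~\ref{sec:trees} characterizes the search tree and derives Schaeffer's bijection. The main theorem is proved in Section~\ref{sec:vertex}, and the second identity in Section~\ref{sec:face}.

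\section{Setting and presentation of the results}
\label{sec:setting}

\subsection{Definitions and notations}

A \emph{map} is a finite connected multigraph with at least one edge, embedded in the oriented sphere and considered up to orientation preserving homeomorphism. Each edge has two orientations $h$ and $\bar h$, called its \emph{halves} or \emph{half-edges}. A half-edge is a \emph{side} of the face on its left, and the \emph{degree} of a face is its number of sides. A map is bipartite exactly when all its faces have even degree.

A map is \emph{rooted} if a half-edge is distinguished, and \emph{edge-rooted} if only an edge is. We color the vertices of a rooted bipartite map properly in black and white, the origin of the root being white. In an edge-rooted bipartite map with a marked vertex, orienting the root edge is therefore the same as choosing the color of that vertex.

For a finitely supported sequence $\tuple d=(d_1,d_2,\dots)$ of non-negative integers, let $\cB(\tuple d)$ be the set of rooted bipartite maps with $d_i$ faces of degree $2i$ for each $i$. Let $B(\tuple d)=|\cB(\tuple d)|$, so that $B(\tuple 0)=0$. By Euler's formula, the numbers of faces, edges and vertices of these maps are
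\[
f(\tuple d)=\sum_i d_i,\qquad n(\tuple d)=\sum_i i\,d_i,\qquad v(\tuple d)=n(\tuple d)-f(\tuple d)+2 .
\]

\subsection{Recursive formulas}

The planar case of Louf's formula reads as follows.

\begin{thm}[\cite{Lou21}]
\label{thm:louf}
For every $\tuple d$,
\[
\left(\binom{n(\tuple d)+1}{2}-\binom{v(\tuple d)}{2}\right)B(\tuple d)
=\sum_{\tuple s+\tuple t=\tuple d}(1+n(\tuple s))\binom{v(\tuple t)}{2}B(\tuple s)B(\tuple t).
\]
\end{thm}

We shall prove bijectively the \emph{marked vertex identity} and the \emph{marked face identity} of \cite{Scha25}, which are respectively
\begin{align}
4(f(\tuple d)-1)B(\tuple d)&=\sum_{\tuple s+\tuple t=\tuple d}v(\tuple s)v(\tuple t)B(\tuple s)B(\tuple t),\label{eq:vertex}\\
(f(\tuple d)-1)(f(\tuple d)-2)B(\tuple d)&=\sum_{\tuple s+\tuple t=\tuple d}(f(\tuple s)-1)\,v(\tuple t)(v(\tuple t)-1)B(\tuple s)B(\tuple t).\label{eq:face}
\end{align}
As observed there, they imply Theorem~\ref{thm:louf}. Multiplying \eqref{eq:vertex} by $v(\tuple d)=(v(\tuple s)-1)+(v(\tuple t)-1)$ and using the symmetry between $\tuple s$ and $\tuple t$ gives
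\[
v(\tuple d)(f(\tuple d)-1)B(\tuple d)=\sum_{\tuple s+\tuple t=\tuple d}v(\tuple s)\binom{v(\tuple t)}2B(\tuple s)B(\tuple t).
\]
It remains to add half of \eqref{eq:face} and to note that $n+1=v+(f-1)$, whence $\binom{n+1}2-\binom v2=v(f-1)+\binom{f-1}2$.

\subsection{Bijective strategy}

The factor $f(\tuple d)-1$ counts the edges outside a spanning tree. Each of them closes a cycle, along which the map can be cut in two. The two pieces inherit spanning trees, and the whole difficulty is to show that they are the canonical ones. This is awkward to see from a search algorithm, since cutting changes roots and distances. It does not change the faces, so we look for a description of the canonical tree that can be checked one face at a time.

\section{Bipartite maps and their search trees}
\label{sec:trees}

\subsection{Spanning trees}

Let $\gm$ be an edge-rooted bipartite map. \emph{All spanning trees of $\gm$ are required to contain the root edge.} Fix such a tree $T$. The \emph{depth} of a vertex is its distance in $T$ to the nearer end of the root edge. Edges outside $T$ are \emph{chords}. A half-edge of $T$ is \emph{outward} if the depth increases along it, and \emph{inward} otherwise. Each half-edge of $\gm$ thus has one of three \emph{types}: outward, inward, or half of a chord. Both halves of the root edge are inward, and every vertex is the origin of exactly one inward half-edge.

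If $h$ is half of a chord, the \emph{cycle of $h$} consists of $h$ followed by the path of $T$ back to its origin. We use the classical fact that a set of edges forms a tree spanning $\gm$ if and only if the duals of the other edges form a tree spanning the dual map $\gm^*$. So the chords connect the faces into a tree, the \emph{dual tree}. Deleting the chord of $h$ from it separates the faces on the left of the cycle of $h$ from those on the right.

Suppose now that $\gm$ is rooted, and let $S$ be a subtree containing the root edge. The \emph{tour} of $S$ is the closed curve that runs alongside $S$ with $S$ on its right, starting from the corner that follows the root half-edge clockwise around its origin. It lists the half-edges whose origin is in $S$: it follows those that belong to $S$, and crosses the others near their origin, from left to right.

The \emph{breadth first search tree} $\tau(\gm)$ is grown in rounds from the root edge $\tau_0$. To obtain $\tau_{j+1}$ from $\tau_j$, attach each vertex outside $\tau_j$ and adjacent to it by the first half-edge leading to that vertex in the tour of $\tau_j$. Then $\tau_j$ is the part of $\tau(\gm)$ of depth at most $j$. This is the search of \cite{Scha25}, with its steps grouped into complete turns around the tree.

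\subsection{A local characterization}

Given $T$, the \emph{excess} $\exc(F)$ of a face $F$ of degree $2i$ is its number of outward sides minus $(i-1)$. There are $v-2$ outward half-edges, so the excesses add up to $(v-2)-(n-f)=0$. For a half $h$ of a chord, let $\exc(h)$ be the total excess of the faces on the left of its cycle. Then $\exc(\bar h)=-\exc(h)$. We call the chord \emph{centered} if this number is zero.

We can read $\exc(h)$ on the cycle $a_0a_1\dots a_{2k-1}$ of $h=a_0$. Let $\out(h)$ be the number of outward half-edges among the $a_j$. Let $\lambda(h)=1$ if the root edge lies strictly on the left of the cycle, and $\lambda(h)=0$ otherwise. Suppose that $N$ faces and $q$ edges of $T$ lie strictly on the left. These faces are joined by $N-1$ chords, so their degrees add up to $2k+2q+2(N-1)$, and the corresponding numbers $i-1$ add up to $k+q-1$. They have $\out(h)+q-\lambda(h)$ outward sides in all. Hence
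\begin{equation}
\label{eq:exc}
\exc(h)=\out(h)-(k-1)-\lambda(h).
\end{equation}
On the simple path $a_1\dots a_{2k-1}$ of $T$, the inward half-edges precede the outward ones. So the chord is centered if and only if
\begin{equation}
\label{eq:pattern}
\begin{gathered}
a_1,\dots,a_{k-1}\text{ are inward},\qquad a_{k+1},\dots,a_{2k-1}\text{ are outward},\\
\text{and } a_k\text{ is outward exactly when }\lambda(h)=1.
\end{gathered}
\end{equation}

\begin{lemma}
\label{lem:key}
For a spanning tree $T$ of a rooted bipartite map $\gm$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $T=\tau(\gm)$;
\item every chord is centered;
\item for all $i$, every face of degree $2i$ has exactly $i-1$ outward sides.
\end{enumerate}
In particular, $\tau(\gm)$ does not depend on the orientation of the root edge.
\end{lemma}

\begin{proof}
Clearly (c) implies (b). Conversely, under (b) each branch of the dual tree at a face $F$ has total excess zero. So has the whole map, and therefore $\exc(F)=0$.

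To compare (a) and (b), let $T_j$ be the part of $T$ of depth at most $j$. Condition (a) says that, for every $j$, a round of the search turns $T_j$ into $T_{j+1}$. The tour of $T_j$ lists its half-edges in the same order as the tour of $T$. So (a) fails exactly when some half $h$ of a chord, going from $x$ to $y$, is a \emph{shortcut}, meaning that
\begin{itemize}
\item either $\dep(y)\geqslant\dep(x)+2$,
\item or $\dep(y)=\dep(x)+1$ and, in the tour of $T$, $h$ precedes the outward half-edge ending at $y$.
\end{itemize}
Right after that outward half-edge, the tour lists the half-edges issued from $y$ and its descendants. When $\dep(y)=\dep(x)+1$, these include $\bar h$ but not $h$. The last condition can thus be replaced by ``$h$ precedes $\bar h$''.

Now take any chord, and let $h$, from $x$ to $y$, be its half that comes first in the tour of $T$. Then $h$ is a shortcut if and only if $\dep(y)\geqslant\dep(x)+1$, and $\bar h$ is one if and only if $\dep(x)\geqslant\dep(y)+2$. So (a) holds if and only if, for every chord,
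\begin{equation}
\label{eq:depth}
\dep(x)-\dep(y)\in\{0,1\}.
\end{equation}
The tour first meets the cycle of $h$ when it crosses $h$, from left to right. Since it starts next to the root edge, this edge is either on the cycle or strictly on its left. The path of $T$ from $y$ to $x$ therefore has $2k-2+\lambda(h)$ edges other than the root edge. The depth goes up along $\out(h)$ of them and down along the others, so by \eqref{eq:exc}
\[
\dep(x)-\dep(y)=2\out(h)-\bigl(2k-2+\lambda(h)\bigr)=2\exc(h)+\lambda(h).
\]
Thus \eqref{eq:depth} is equivalent to $\exc(h)=0$.
\end{proof}

\subsection{Eulerian trees}
\label{sec:eulerian}

This subsection is needed only for the second assertion of Theorem~\ref{thm:main}.

An \emph{Eulerian tree} is a plane tree with black and white leaves and at least one inner vertex, in which every inner vertex has some even degree $2i$ and carries $i-1$ white leaves. Root it at a black leaf and read its leaves counterclockwise, finishing with the root, as a word in $w$ (white, an opening bracket) and $b$ (black, a closing bracket). The tree is \emph{balanced} if this word is $p_1bp_2b$ with $p_1,p_2$ well bracketed. The two unmatched leaves are then called \emph{free}, and either can serve as the root. Let $\cT(\tuple d)$ be the set of balanced Eulerian trees with $d_i$ inner vertices of degree $2i$.

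The \emph{closure} $\sigma$ joins each pair of matched leaves into an edge, and the free leaves into a root edge directed from the root leaf to the other. To a black leaf, viewed as pointing away from its inner vertex, one associates the face of the closure on its right. Let $\cE(\tuple d)$ be the set of duals of the maps of $\cB(\tuple d)$, where the root of $\gm^*$ crosses that of $\gm$ from left to right.

Given a rooted bipartite map $\gm$ and a spanning tree $T$, draw the dual tree. For each half-edge $h$ of $T$, attach to the face of $h$ a leaf pointing to $h$, white if $h$ is outward and black if $h$ is inward. Root the result at the leaf of the root half-edge and call it $\gt(\gm,T)$. Write $\gt(\gm)=\gt(\gm,\tau(\gm))$.

\begin{prop}[Schaeffer's bijection]
\label{prop:schaeffer}
The closure is a bijection from $\cT(\tuple d)$ to $\cE(\tuple d)$, and $\sigma^{-1}(\gm^*)=\gt(\gm)$. The face associated with the black leaf of an inward half-edge is dual to the origin of that half-edge.
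\end{prop}

\begin{proof}
For any $T$, the tour of $T$ meets the leaves of $\gt(\gm,T)$ in counterclockwise order. As around any plane tree, the halves of the non-root edges of $T$ are nested like brackets, the outward half being the opening one, and no such pair encloses a half of the root edge. So the word of $\gt(\gm,T)$ has the form $p_1bp_2b$, and its closure is $\gm^*$. The origin of a half-edge is on the right of its leaf. By Lemma~\ref{lem:key}, $\gt(\gm)$ is Eulerian, so it belongs to $\cT(\tuple d)$ when $\gm\in\cB(\tuple d)$.

Conversely, let $\gt\in\cT(\tuple d)$. Then $\sigma(\gt)=\gm^*$ for a unique $\gm\in\cB(\tuple d)$, and the edges created by the closure are dual to a spanning tree $T$ of $\gm$. The trees $\gt$ and $\gt(\gm,T)$ coincide, colors included: in both, the leaves of the root edge are black, and every other edge of $T$ has its first leaf white and its second leaf black. Since $\gt$ is Eulerian, $T$ satisfies (c). Hence $\gt=\gt(\gm)$.
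\end{proof}

\section{A bijection for the marked vertex identity}
\label{sec:vertex}

\subsection{The bijection on bipartite maps}

We state the two procedures of \cite{Scha25} for edge-rooted bipartite maps with arbitrary spanning trees. Both leave the faces intact and only change how some sides are paired into edges, so half-edges keep their names throughout. Indices are taken modulo $2k$.

\medskip
\noindent\textbf{Slit and Sew.} The input is $(\gm_1,T_1,v_1)$ and $(\gm_2,T_2,v_2)$, with $v_i$ a vertex of $\gm_i$. Let $P_i$ be the path of $T_i$ from $v_i$ to the farther end of the root edge, and let $k=\min(|P_1|,|P_2|)\geqslant1$.
\begin{enumerate}
\item \textbf{Slit.} Let $a_0,\dots,a_{k-1}$ be the first $k$ half-edges of $P_1$, and let $a_{2k-1-j}$ be the reverse of $a_j$. Slitting $\gm_1$ along these edges gives a disc with boundary $a_0\dots a_{2k-1}$. In the same way, $\gm_2$ gives a disc with boundary $b_0\dots b_{2k-1}$.
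\item \textbf{Sew.} Glue the two discs into a map $\gm$ by pairing $a_j$ with $b_{-j}$ for all $j$. Call their common boundary the \emph{seam}, and mark $h=a_0$.
\item \textbf{Root.} If one path $P_i$ is longer than the other, keep the root edge of $\gm_i$. Otherwise take $\{a_k,b_k\}$ as the root edge.
\item \textbf{Tree.} Let $T$ consist of the unslit edges of $T_1$ and $T_2$, and of all the edges of the seam except $\{a_0,b_0\}$.
\end{enumerate}

\noindent\textbf{Cut and Close.} The input is $(\gm,T,h)$, with $h$ a half of a centered chord. Let $a_0\dots a_{2k-1}$ and $b_0\dots b_{2k-1}$ be the cycles of $a_0=h$ and $b_0=\bar h$.
\begin{enumerate}
\item \textbf{Cut.} Cut $\gm$ along the cycle into two discs, bounded by the $a_j$ and by the $b_j$.
\item \textbf{Close.} Fold the boundary of the first disc into a path by pairing $a_j$ with $a_{2k-1-j}$. Call the resulting map $\gm_1$, and mark the origin $v_1$ of $a_0$.
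\item \textbf{Root.} If $\lambda(h)=1$, keep the root edge of $\gm$ in $\gm_1$. Otherwise take $\{a_{k-1},a_k\}$ as the root edge.
\item \textbf{Tree.} Let $T_1$ consist of the folded path and the edges of $T$ interior to the disc.
\end{enumerate}
The second disc gives $(\gm_2,T_2,v_2)$ by the same rules, applied to $\bar h$ and the $b_j$.

\medskip
Let $\cB^\bullet(\tuple d)$ be the set of maps of $\cB(\tuple d)$ with a marked vertex. Let $\cB^\to(\tuple d)$ be the set of maps $\gm\in\cB(\tuple d)$ with a marked half of a chord of $\tau(\gm)$. These sets have $v(\tuple d)B(\tuple d)$ and $2(f(\tuple d)-1)B(\tuple d)$ elements.

The mapping $\sew$ is Slit and Sew for $T_i=\tau(\gm_i)$. It orients the root of $\gm$ so that the colors of $\gm_1$ are kept, and it also returns a sign, which is $+$ if $v_1$ and $v_2$ have different colors in $\gm_1$ and $\gm_2$, and $-$ otherwise. The mapping $\cut$ is Cut and Close for $T=\tau(\gm)$, which is allowed by Lemma~\ref{lem:key}(b). Both pieces inherit the colors of $\gm$, except that those of $\gm_2$ are exchanged when the sign is $-$.

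\subsection{Interpretation in terms of trees}

Let $\cT^\bullet$ and $\cT^\to$ denote balanced Eulerian trees with, respectively, a marked black leaf and a marked oriented inner edge. Let $\cE^\bullet$ and $\cE^\to$ be their images under $\sigma$. These are Eulerian maps with a marked face, or with a marked oriented edge of the \emph{opening tree}, formed by the inner edges of their preimage.

Call a leaf \emph{even} or \emph{odd} according to its position in the cyclic order of the leaves, the root leaf having position $0$. The two free leaves have opposite parities. In $\gt(\gm)$, a leaf is even exactly when its half-edge has a white origin, since colors alternate along the tour.

The \emph{merging} $\varphi$ takes two trees $\gt_1,\gt_2$ with marked black leaves and joins these leaves into a marked inner edge, directed from $\gt_1$ to $\gt_2$. It roots the result at the free leaf for which the remaining leaves of $\gt_1$ keep their parities, and returns the sign $+$ exactly when the marked leaves had different parities. The \emph{separation} $\psi$ cuts the marked edge into two black leaves and recovers the two roots from the same rules. (The existence of the required balanced rootings also follows from the proof below.)

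\begin{thm}[{\cite[Theorem~12]{Scha25}}]
\label{thm:main}
For every $\tuple d$, the mappings $\sew$ and $\cut$ are mutually inverse bijections between $\bigcup_{\tuple s+\tuple t=\tuple d}\cB^\bullet(\tuple s)\times\cB^\bullet(\tuple t)$ and $\cB^\to(\tuple d)\times\{\pm\}$. In particular, \eqref{eq:vertex} holds.

Duality and closure carry them to $\varphi$ and $\psi$. That is, with unions over $\tuple s+\tuple t=\tuple d$, we have a commutative diagram
\[
\arraycolsep=2pt\def\arraystretch{1.7}
\begin{array}{ccccc}
\bigcup\cB^\bullet(\tuple s)\times\cB^\bullet(\tuple t)&\xleftrightarrow{\text{duality}}&\bigcup\cE^\bullet(\tuple s)\times\cE^\bullet(\tuple t)&\xleftarrow{\ \sigma\ }&\bigcup\cT^\bullet(\tuple s)\times\cT^\bullet(\tuple t)\\
\sew\Big\downarrow\Big\uparrow\cut&&&&\varphi\Big\downarrow\Big\uparrow\psi\\
\cB^\to(\tuple d)\times\{\pm\}&\xleftrightarrow{\text{duality}}&\cE^\to(\tuple d)\times\{\pm\}&\xleftarrow{\ \sigma\ }&\cT^\to(\tuple d)\times\{\pm\}.
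\end{array}
\]
\end{thm}

\begin{rem}
\label{rem:sign}
The mappings $\sew$ and $\cut$ are exactly those of \cite{Scha25}. The sign of the merging, however, is read there on the second tree alone. With that convention the signs in the diagram cannot agree literally, because reversing the root of $\gm_1$ flips the sign returned by $\sew$. Using parities removes the mismatch. The two versions of $\varphi$ join the same leaves. They differ only in how the four choices of root leaves for $(\gt_1,\gt_2)$ are matched with the four choices of a root leaf and a sign.
\end{rem}

\subsection{Sewing preserves the types}

\begin{prop}
\label{prop:any}
For edge-rooted bipartite maps with arbitrary spanning trees, Slit and Sew is a bijection from pairs of maps with a marked vertex onto maps with a marked half of a centered chord. Its inverse is Cut and Close. It joins the inward half-edges leaving $v_1$ and $v_2$ into the marked chord, leaves the other chords untouched, and preserves the type of every other half-edge.
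\end{prop}

\begin{proof}
Both procedures produce spheres and keep the faces, so they produce bipartite maps. They also produce spanning trees. Indeed, before and after either one, each tree consists of a path through all the boundary vertices of the discs concerned, and of the same pendant branches, each attached to one boundary vertex.

Consider Slit and Sew. An unslit root edge remains the root edge. Any other unslit edge of $T_i$ cuts off the same pendant branch before and after sewing, and this branch contains the root edge afterwards if and only if it did before. So the halves of such an edge keep their types. The slit half-edges have the following types before sewing, where each column lists half-edges that are about to be paired:
\[
\def\arraystretch{1.2}
\begin{array}{c|c|c|c|c}
 & j=0 & 0<j<k & j=k & k<j<2k\\ \hline
a_j & \text{inward} & \text{inward} & \text{outward iff }|P_1|>k & \text{outward}\\
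b_{-j} & \text{inward} & \text{outward} & \text{outward iff }|P_2|>k & \text{inward}
\end{array}
\]
After sewing, $T$ contains the path $a_1\dots a_{2k-1}$. If $|P_1|=|P_2|$, its middle edge $\{a_k,b_k\}$ is the root edge. If $|P_1|>k$, the rest of $P_1$ leads from the origin of $a_k$ to the root edge. If $|P_2|>k$, the rest of $P_2$ does so from the origin of $b_k$. In all three cases, the columns $j\neq0$ also give the types in $T$. Moreover $\lambda(h)=1$ exactly when $|P_1|>k$, so \eqref{eq:pattern} holds and the marked chord is centered.

The cycle of $h$ is the seam, so Cut and Close restores the original pairings, trees and marked vertices. It restores the root edges too, because a slit root edge was the last edge of its slit.

Conversely, apply Cut and Close to $(\gm,T,h)$. If $\lambda(h)=0$, then $P_1=a_0\dots a_{k-1}$ by the choice of the root edge. If $\lambda(h)=1$, then by \eqref{eq:pattern} the path of $T$ from the cycle to the root edge starts at the end of $a_{k-1}$, so $P_1$ strictly extends $a_0\dots a_{k-1}$. The same holds for $P_2$ with $\bar h$ and the $b_j$. Since $\lambda(h)$ and $\lambda(\bar h)$ are not both $1$, we get $\min(|P_1|,|P_2|)=k$. Slit and Sew therefore reopens exactly the two folded paths, and restores the map, $T$ and $h$. It restores the root edge if this edge was off the cycle. If it was on the cycle, it carried the last inward half-edge of $a_1\dots a_{2k-1}$, which is $a_k$ by \eqref{eq:pattern}, so it is restored as well.
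\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:any}, every face has the same outward sides before and after sewing. So $T$ satisfies condition (c) of Lemma~\ref{lem:key} if and only if $T_1$ and $T_2$ both do. In other words,
\[
T=\tau(\gm)\quad\Longleftrightarrow\quad T_1=\tau(\gm_1)\ \text{ and }\ T_2=\tau(\gm_2).
\]
As all the chords of $\tau(\gm)$ are centered, Proposition~\ref{prop:any} restricts to the first assertion, up to the orientations of the root edges and the sign. These amount to the colors of $v_1$ and $v_2$ on one side, and to the color of the origin of $h$ and the sign on the other. The rules given for $\sew$ and $\cut$ match these four choices in mutually inverse ways.

For the second assertion, recall that $\sigma^{-1}(\gm^*)=\gt(\gm)$, and that a marked vertex corresponds to the black leaf of its inward half-edge. Apart from its root, $\gt(\gm)$ is determined by the cyclic order of the sides of each face, their types, and the pairing of the halves of chords. By Proposition~\ref{prop:any}, it is thus obtained from $\gt(\gm_1)$ and $\gt(\gm_2)$ by joining the two marked leaves. Since parities of leaves are colors of origins, the root and the sign are those prescribed by $\varphi$. Reading this backwards gives the statement for $\cut$ and $\psi$.
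\end{proof}

\section{A bijection for the marked face identity}
\label{sec:face}

As in \cite{Scha25}, we use the previous bijection three times. Every map now carries its search tree, and cuts and sewings are performed on edge-rooted maps. We identify a vertex with the inward half-edge leaving it. By Proposition~\ref{prop:any}, additional marked chords and marked vertices then survive each operation, while the dual tree is simply split or joined at one edge.

The left-hand side of \eqref{eq:face} counts rooted maps $\gm$ with an ordered pair of distinct chords $(e_1,e_2)$. The right-hand side counts pairs formed by a rooted map $\gm_1$ with a chord $e$ and a rooted map $\gm_2$ with an ordered pair of distinct inward half-edges $(\ell_1,\ell_2)$.

\medskip
\noindent\textbf{Separation.} Deleting $e_1$ and $e_2$ from the dual tree of $\gm$ leaves a middle part, adjacent to both, and two outer parts. Write $e_i=\{h_i,\ell_i\}$, where $\ell_i$ is a side of a face of the middle part.
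\begin{enumerate}
\item Cut at $h_1$, then cut the piece containing $e_2$ at $h_2$. The middle part becomes a map $\gm_2$, in which $\ell_1$ and $\ell_2$ are inward.
\item Sew the two outer pieces at their inward half-edges $h_1$ and $h_2$. This gives a map $\gm_1$ with the chord $e=\{h_1,h_2\}$.
\item Orient the root of $\gm_1$ so that $h_1$ has a white origin, and that of $\gm_2$ so that the origin of $\ell_1$ has the same color as in $\gm$.
\end{enumerate}

\noindent\textbf{Merging.} Let $h_1$ be the half of $e$ with a white origin, and $h_2$ the other half.
\begin{enumerate}
\item Cut $\gm_1$ at $h_1$.
\item Sew the piece containing $h_2$ to $\gm_2$, at $h_2$ and $\ell_2$. Then sew the piece containing $h_1$ to the result, at $h_1$ and $\ell_1$. This gives a map $\gm$ with the chords $e_i=\{h_i,\ell_i\}$.
\item Orient the root of $\gm$ so that the origin of $\ell_1$ has the same color as in $\gm_2$.
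\end{enumerate}

After a merging, the faces of $\gm_2$ form the middle part of the dual tree. After a separation, $h_1$ is the half of $e$ with a white origin. Each procedure thus recovers the names $h_i,\ell_i$ used by the other, and by Theorem~\ref{thm:main} it undoes the three operations of the other in reverse order. The color rules restore the orientations of the roots. The two procedures are therefore inverse bijections. This proves \eqref{eq:face}, and with it Theorem~\ref{thm:louf}.

\end{document}
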